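\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Trading Prophets on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trader controls $m$ identical units on $n$ stations and chooses where they start. Random offers arrive online. Each proposes to move a unit between stations, possibly with a delay, for a payment of either sign. The distributions are known but may change arbitrarily over time. This model covers trading several goods with limited storage, and operating a shared fleet of vehicles under non-stationary demand.

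For Poisson arrivals we determine the optimal competitive ratio against the fluid relaxation, for every $m$ and $n$. It equals $Z_{m-1}/Z_m$, where $Z_k$ is the coefficient of $z^k$ in $e^{mz}(1-z)^{-n}$, and it is at least $\max\{m/(n+2m),\,1-\sqrt{n/m}\}$. The guarantee does not depend on the horizon, the delays, the payments, or how fast demand changes. It is attained by a local rule based on Erlang's loss formula, under which the state of the network has an exact product form at every instant.

Against the prophet, the optimal ratio is $\Theta(m/n)$ for $m\le n$, it is $1-\Theta(\sqrt{n/m})$ for $m\ge n\ge2$, and it is exactly $1/(n+1)$ for one unit. We prove the same three statements for arbitrary independent offers without delays in discrete time.
\end{abstract}

\section{Introduction}

Carol runs a shop with $m$ shelves and deals in several kinds of goods. People come in to sell her something, to buy something, or to swap one good for another with a side payment. Each deal changes which deals she can make later. Which should she accept?

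Dave rents out $m$ cars for one-way trips. A rental removes a car from one neighborhood and returns it, some time later, to another. Demand in the morning looks nothing like demand in the evening. Which customers should he serve?

\citet{CCDHOS} brought questions like Carol's into the theory of prophet inequalities. For one good and one shelf they showed that half of the hindsight profit is achievable under i.i.d.\ prices, and that no guarantee is possible under non-identical prices in a fixed order. \citet{ABLV} showed that one free item at the start restores a ratio of $1/3$. Later work allows several goods with i.i.d.\ or randomly ordered prices \citep{RCV}, or one good with distinct buying and selling prices \citep{AGWZ}. Dave's question has a literature of its own. There, multiplicative guarantees for finite fleets come from the steady state of a closed queueing network, so they require time-invariant demand \citep{WJ,BFL}.

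We treat both problems at once, with no stationarity assumption. What the online trader can guarantee turns out to be governed by the number of units per station.

\subsection{The Network Trading Prophet Problem}

There are $m$ units and $n$ stations. An offer is a menu of \emph{trips}, of which the trader may accept at most one. A trip takes an idle unit from its origin, pays a positive or negative amount, and delivers the unit to its destination after a delay. For Dave the units are cars. For Carol they are shelves, and the stations are the goods together with a station called ``empty''. A purchase is then a trip out of ``empty'' with a negative payment.

The trader and the prophet both choose where their units start. This plays the role of initial capital, and without it the impossibility of \citet{CCDHOS} applies. We also compare the trader with the \emph{fluid relaxation}, a stronger benchmark that only has to respect inventories in expectation.

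Two features make it hard to round a fluid solution. First, the profit can be a small difference of large sums. It is therefore not enough to accept each planned trip with probability \emph{at least} $\gamma$; we need the same probability for all of them. Second, each unit is reused arbitrarily often. The stations become correlated, and small errors can accumulate without bound.

\subsection{Results for the Network Trading Prophet Problem}

For $M\ge0$ let
\begin{equation}\label{eq:Z}
Z_k=[z^k]\frac{e^{Mz}}{(1-z)^n}=\sum_{j=0}^k\frac{M^j}{j!}\binom{k-j+n-1}{n-1},
\qquad \gamma(m,n,M)=\frac{Z_{m-1}}{Z_m},
\end{equation}
and write $\gamma(m,n)=\gamma(m,n,m)$. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering\small
\begin{tabular}{llcc}
\toprule
arrivals & benchmark & guarantee & impossibility\\
\midrule
Poisson & fluid & $\gamma(m,n)$ & $\gamma(m,n)$\\[3pt]
Poisson & prophet & $\gamma(m,n)\ge\max\{\frac m{n+2m},1-\sqrt{n/m}\}$ & $\frac m{n+m}$ and $1-\Omega(\sqrt{n/m})$\\[3pt]
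discrete & prophet & $\max\{\frac{m\ln2}{n+2m},1-5\sqrt{n/m}\}$ & $\frac m{n+m}$ and $1-\Omega(\sqrt{n/m})$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios. The impossibilities against the prophet are for $n\ge2$, and the second one is for $m\ge n$. For $m=1$ all three ratios equal $1/(n+1)$.}
\label{tab}
\end{table}

\paragraph{Results for Poisson Arrivals.} Suppose that offers form a Poisson process whose intensity depends arbitrarily on time.

\medskip
\noindent{\bf Main Result 1.} An online algorithm earns a $\gamma(m,n)$ fraction of the fluid value, and hence at least this fraction of the prophet's expected profit.
\medskip

The algorithm follows a fluid solution and declines some of its trips. If the origin has $x$ idle units, and the fluid solution has $y$ idle units there, it declines with probability
\[
\frac{y^x/x!}{1+y+\dots+y^x/x!}.
\]
This is Erlang's loss formula. The rule looks at nothing else, not even $m$ or $n$.

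The proof is in Section~\ref{sec:poisson}, and the idea is as follows. A Poisson cloud of independent particles can follow any fluid solution exactly. A trader cannot copy the cloud, because a crowded station emits particles faster than offers arrive. Now add to each station a geometric number of particles that never move, forget which particles are which, and condition on a total of $m$. Given that a station holds $x$ particles, the expected number of mobile ones is at most $y$, however large $x$ is. The averaged departure rate therefore never exceeds the rate of offers, and the trader can copy it. This determines the law of the whole network at all times.

\medskip
\noindent{\bf Main Result 2.} For every $m$ and $n$, no algorithm guarantees more than $\gamma(m,n)$ against the fluid relaxation. Against the prophet, for $n\ge2$, no online algorithm guarantees more than $m/(n+m)$, nor more than $1-\Omega(\sqrt{n/m})$ when $m\ge n$.
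\medskip

The instance for the first statement is a ring with constant arrival rates. So against the fluid relaxation, arbitrary non-stationary demand is no worse than the worst stationary demand.

\paragraph{Results for Independent Offers in Discrete Time.} In the usual prophet model each period brings one offer, drawn from its own distribution. Here we take all delays to be zero.

\medskip
\noindent{\bf Main Result 3.} For independent offers in any fixed order, an online algorithm guarantees $\max\{m\ln 2/(n+2m),\,1-5\sqrt{n/m}\}$, and $1/(n+1)$ when $m=1$.
\medskip

The difficulty is that the cloud can move several particles in one period, while the trader moves at most one unit. Section~\ref{sec:discrete} shows that she can still reproduce its effect on the law of the state. To obtain the square-root rate we order the moves within a period so that stations with more immobile particles tend to go first.

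\subsection{Extensions and Applications}

Section~\ref{sec:ext} draws three consequences. For trading $k$ goods, a constant number of shelves per good gives a constant ratio. For shared fleets, the algorithm can be run with posted prices, and it keeps a $\gamma(m,n)$ fraction of the revenue of any pricing policy. For stationary demand without delays, it reduces to the known $m/(m+n-1)$ guarantee.

Some questions remain open. For $m\ge2$ we determine the ratio against the prophet only up to the gaps in Table~\ref{tab}. We do not handle delays in discrete time, or a separate capacity at each station.

\subsection{Further Related Work}

Prophet inequalities go back to \citet{KS}. For selling $m$ units, a loss of order $1/\sqrt m$ is necessary \citep{HKS} and sufficient \citep{Alaei}. The aim of accepting every proposal with one fixed probability is familiar from the latter work. For trading one good with distinct buying and selling prices, \citet{AGWZ} obtain $1/22$ for unit capacity, and near-optimal ratios for large capacity under i.i.d.\ offers. \citet{CHWY} study buyers and sellers in random order.

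For stationary vehicle sharing without delays, \citet{WJ} and \citet{BFL} obtain $m/(m+n-1)$, and the latter also treat delays. \citet{BS} and \citet{ES} sharpen the analysis of static policies. The constants $Z_k$, and estimates like Lemma~\ref{lem:gamma}, are standard in that line of work. \citet{KQ} give transient guarantees for unknown demand that is stationary or varies slowly. We know of no earlier guarantee in terms of $m/n$ for arbitrary non-stationary demand on a network.

The case $n=1$ is that of a reusable resource; see \citet{FNS} for non-stationary arrivals. There $\gamma(m,1)$ is the Erlang ratio. \citet{ANN} obtain it through contention resolution schemes that maintain a prescribed law of the state, and announce a companion paper on non-stationary arrivals. Our contribution concerns units that change stations.

Our construction draws on three classical ideas: the product form of closed networks \citep{BCMP}, the time-dependent Poisson law of infinite-server networks \citep{MW}, and the mimicking of a process by averaging its rates given the observed state \citep{Gyongy}. The new step is to combine them so that the averaged rates are bounded by the rates of the offers.

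\section{Model}

A trip $(a,b,d,w)$ has an origin $a\in[n]$, a destination $b\in[n]$, a delay $d\in[0,\infty]$ and a payment $w\in\R$. An offer is a finite list of trips. When an offer arrives at time $t$, the trader may accept one of its trips whose origin has an idle unit. She collects $w$, the trip \emph{ends} at $t+d$, and the unit is idle at $b$ for offers arriving after $t+d$. She places her $m$ units at time $0$.

In the \emph{Poisson model}, the pairs (time, offer) form a Poisson process with a known finite intensity measure, whose time marginal is an atomless measure on $(0,T]$. In the \emph{discrete model}, the offer at time $t\in\{1,\dots,T\}$ is drawn independently from a known distribution $F_t$, and all delays are $0$. In both models the expected sum of $|w|$ over all offered trips is finite. We write $\OPT$ for the largest profit in hindsight, over all placements and all choices of trips.

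A \emph{plan of mass $M$} consists of a vector $y(0)\in\R_{\ge0}^n$ with sum $M$ and a measurable randomized rule that \emph{proposes} at most one trip from each offer. The rule sees only the time and the offer. Let $\nu$ be the mean measure of the proposed trips, each recorded with its start time. The \emph{fluid stock} just before time $t$ is
\[
y_a(t)=y_a(0)+\nu(\text{trips to $a$ ending before }t)-\nu(\text{trips from $a$ starting before }t).
\]
The plan is \emph{feasible} if $y_a(t)\ge\nu(\text{trips from $a$ starting at }t)$ for all $a$ and $t$. In the Poisson model this says $y_a(t)\ge0$. The \emph{value} of the plan is $\int w\dd\nu$, and $\LP$ is the supremum of the values of feasible plans of mass $m$.

\begin{observation}\label{obs:plan}
Some feasible plan of mass $m$ has value $\E(\OPT)$.
\end{observation}
\begin{proof}
Let $y(0)$ be the prophet's expected placement. For each $j$, take the mean measure of the pairs (time, offer) at which the prophet accepts the $j$-th trip. These measures have densities with respect to the mean measure of all pairs, and the densities sum to at most $1$. Use them as proposal probabilities. Then $\nu$ is the mean measure of the prophet's trips. The value and the feasibility constraints follow by taking expectations.
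\end{proof}

\begin{lemma}\label{lem:gamma}
If $0<M\le m$, then $\gamma=\gamma(m,n,M)$ satisfies $m(1-\gamma)^2\le n\gamma$. In particular, $\gamma\ge m/(n+2m)$ and $\gamma\ge1-\sqrt{n/m}$.
\end{lemma}
\begin{proof}
We have $\gamma<1$ because $Z_m-Z_{m-1}\ge M^m/m!$. Differentiating $e^{Mz}(1-z)^{-n}$ gives
\[
mZ_m=MZ_{m-1}+n\sum_{k<m}Z_k.
\]
A convolution of positive log-concave sequences is log-concave \citep{Hoggar}. So $(Z_k)$ is log-concave, and $Z_{m-i}\le\gamma^iZ_m$. Hence $m\le m\gamma+n\gamma/(1-\gamma)$, which is the first claim. The others follow from $(1-\gamma)^2\ge1-2\gamma$ and $\gamma\le1$.
\end{proof}

\section{Poisson Arrivals}\label{sec:poisson}

For integers $x\ge0$ and reals $y\ge0$, put
\[
W(x,y)=\sum_{j=0}^x\frac{y^j}{j!},\qquad W(-1,y)=0,\qquad \alpha(x,y)=\frac{W(x-1,y)}{W(x,y)}\in[0,1].
\]
Note that $\sum_xW(x,y)s^x=e^{ys}/(1-s)$. Given a feasible plan of mass $M$, the algorithm $\ALG$ is the following.
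\begin{enumerate}
\item Start from the placement $x$, where $\sum_ax_a=m$, with probability $\prod_aW(x_a,y_a(0))/Z_m$.
\item If the plan proposes a trip at time $t$ from a station $a$ with $x_a$ idle units, accept it with probability $\alpha(x_a,y_a(t))$.
\end{enumerate}
Since $\alpha(0,y)=0$, no trip is accepted from an empty station.

\begin{theorem}\label{thm:poisson}
In the Poisson model, for every feasible plan of mass $M$, the trips accepted by $\ALG$ have mean measure exactly $\gamma(m,n,M)\,\nu$. Thus $\E(\ALG)$ is $\gamma(m,n,M)$ times the value of the plan. In particular, for a suitable plan, $\E(\ALG)\ge\gamma(m,n)\,\E(\OPT)$.
\end{theorem}

\begin{proposition}\label{prop:ring}
For all $m,n\ge1$ and $\varepsilon>0$, there is a Poisson instance with constant rates in which $\LP>0$ and $\E(\OPT)\le(\gamma(m,n)+\varepsilon)\LP$.
\end{proposition}

\begin{proposition}\label{prop:prophet}
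Let $n\ge2$. In either model, no online algorithm guarantees more than a fraction $m/(n+m)$ of $\E(\OPT)$. If $m\ge n$, none guarantees more than $1-c_0\sqrt{n/m}$, where $c_0>0$ is an absolute constant.
\end{proposition}

The propositions are proved in Appendix~\ref{app}. For the theorem, we write down a candidate for the law of the state and then verify it.

\subsection{A Time-Dependent Product Form}

Just before time $t$, a unit is either idle at a station or travelling to a station $b$ with end time $e\ge t$. Its \emph{position} is thus a point of $S_t=[n]\sqcup([n]\times[t,\infty])$. A \emph{state} is a multiset $\omega$ of positions. For $u\le t$, the map $r_{u,t}:S_u\to S_t$ sends $(b,e)$ to $b$ if $e<t$, and fixes all other points. Let $R_{u,t}$ be the induced map on states.

Let $\eta_t$ be the mean measure of the pairs (destination, end time) of the proposed trips that start before $t$ and end at or after $t$. Its total mass is $M-\sum_ay_a(t)$. A state with $k$ units consists of a vector $x$ of idle counts and $j=k-\sum_ax_a$ travelling positions $p_1,\dots,p_j$. Define a measure on these states by
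\[
\rho_{k,t}(\mathrm d\omega)=\prod_{a=1}^nW(x_a,y_a(t))\cdot\frac1{j!}\,\eta_t(\mathrm dp_1)\cdots\eta_t(\mathrm dp_j).
\]
For a bounded measurable function $h$ on $S_t$, write $h^\omega=\prod_{p\in\omega}h(p)$. Multiplying generating functions gives
\begin{equation}\label{eq:gf}
\int h^\omega\dd\rho_{k,t}=[z^k]\,\frac{e^{z\ell}}{\prod_a(1-zh(a))},\qquad\text{where }\ell=\sum_ay_a(t)h(a)+\int h\dd\eta_t .
\end{equation}
Taking $h\equiv1$ shows that $\rho_{k,t}$ has total mass $Z_k$ at all times.

\begin{lemma}\label{lem:remove}
Fix a station $a$. Weighting $\rho_{m,t}$ by $\alpha(x_a,y_a(t))$ and then deleting one idle unit at $a$ yields $\rho_{m-1,t}$.
\end{lemma}
\begin{proof}
The weighting replaces the factor $W(x_a,y_a(t))$ by $W(x_a-1,y_a(t))$. All other factors, and the number $j$ of travelling units, are unchanged.
\end{proof}

\begin{lemma}\label{lem:law}
For every $t\in[0,T]$, the state of $\ALG$ just before time $t$ has law $\rho_{m,t}/Z_m$.
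\end{lemma}
\begin{proof}
Let $\tau$ be a proposed trip with start time $u$, origin $a$, destination $b$ and delay $d$. Let $A_\tau$ be the Markov kernel that processes it: with probability $\alpha(x_a,y_a(u))$, one unit at $a$ moves to position $(b,u+d)$. We show that the true law and the candidate both solve
\begin{equation}\label{eq:forward}
\pi_t=\pi_0R_{0,t}+\int_{u<t}\pi_u(A_\tau-I)R_{u,t}\;\nu(\mathrm d\tau),
\end{equation}
and that the solution is unique. They agree at $t=0$ by the choice of the placement.

\emph{The true law.} The proposed trips form a Poisson process $\Pi$ of intensity $\nu$, and almost surely they have distinct start times. Let $\omega_u$ and $\omega_u^+$ be the states before and after a proposal at time $u$. For a bounded measurable function $g$, telescoping gives
\[
g(\omega_t)=g(R_{0,t}\omega_0)+\sum_{\tau\in\Pi:\,u<t}\big(g(R_{u,t}\omega_u^+)-g(R_{u,t}\omega_u)\big).
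\]
Mecke's formula states that $\E\sum_{\tau\in\Pi}\varphi(\tau,\Pi\setminus\{\tau\})=\int\E\varphi(\tau,\Pi)\,\nu(\mathrm d\tau)$ \citep[Chapter~4]{LPe}. We apply it with the algorithm's coins attached as independent marks. Since $\omega_u$ depends only on the placement and the points before $u$, this yields \eqref{eq:forward}.

\emph{The candidate.} Fix $t$ and a bounded measurable $h$ on $S_t$. For $u\le t$ let $h_u=h\circ r_{u,t}$, so that $h_u(a)=h(a)$ at every station. Put
\[
P_k(u)=\int h_u^\omega\dd\rho_{k,u},\qquad \ell(u)=\sum_ay_a(u)h(a)+\int h_u\dd\eta_u.
\]
For a trip $\tau$ with start time $v<t$, let $D(\tau)=h_v(b,v+d)-h(a)$. A trip starting before $u$ contributes $D(\tau)$ to $\ell(u)$, whether or not it has ended by then. Hence
\[
\ell(u)=\ell(0)+\int_{v<u}D(\tau)\,\nu(\mathrm d\tau).
\]
The start times have no atoms, so $\ell$ is continuous and of bounded variation. By \eqref{eq:gf}, $P_m(u)$ is a fixed polynomial evaluated at $\ell(u)$, and the derivative of that polynomial at $\ell(u)$ is $P_{m-1}(u)$. The chain rule gives
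\[
P_m(t)=P_m(0)+\int_{u<t}D(\tau)\,P_{m-1}(u)\,\nu(\mathrm d\tau).
\]
By Lemma~\ref{lem:remove}, $D(\tau)P_{m-1}(u)$ is the integral of $h_u^\omega$ against $\rho_{m,u}(A_\tau-I)$. So the candidate satisfies \eqref{eq:forward} when tested against the functions $h^\omega$. By polarization, these functions determine a finite signed measure on multisets of size $m$.

\emph{Uniqueness.} Let $\Lambda(t)$ be the $\nu$-mass of the trips starting before $t$. The total variation norm of the difference of the two solutions is at most $2$. The operator $(A_\tau-I)R_{u,t}$ multiplies this norm by at most $2$, and $\Lambda$ is continuous. By induction on $k$, \eqref{eq:forward} bounds the norm at time $t$ by $2(2\Lambda(t))^k/k!$, which tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}

By Lemmas~\ref{lem:law} and~\ref{lem:remove}, for every time $t$ and station $a$,
\[
\E\big(\alpha(x_a,y_a(t))\big)=\frac{\text{total mass of }\rho_{m-1,t}}{Z_m}=\frac{Z_{m-1}}{Z_m},
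\]
where $x_a$ is the number of idle units at $a$ just before $t$. By Mecke's formula, the accepted trips have mean measure $(Z_{m-1}/Z_m)\,\nu$. Integrating the payment gives the profit. The last claim follows from Observation~\ref{obs:plan}. \qed

\section{Independent Offers in Discrete Time}\label{sec:discrete}

\begin{theorem}\label{thm:discrete}
In the discrete model there is an online algorithm with
\[
\E(\ALG)\ge\max\Big\{\frac{m\ln2}{n+2m},\;1-5\sqrt{\frac nm}\Big\}\cdot\E(\OPT).
\]
If $m=1$, there is one with $\E(\ALG)\ge\E(\OPT)/(n+1)$.
\end{theorem}

We first reduce the theorem to an inequality about one period. We then prove that inequality in two ways, one for each term of the maximum.

\subsection{Reduction to One Period}

We use formal power series in $s=(s_1,\dots,s_n)$, and $P\le Q$ means inequality of all coefficients. Let $U=\prod_a(1-s_a)^{-1}$, and write $P\preceq Q$ if $UP\le UQ$. The following facts are immediate.
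\begin{itemize}
\item We have $s_b\preceq1$ for every $b$, and $P\le Q$ implies $P\preceq Q$.
\item The relation $\preceq$ is preserved by sums, integrals and multiplication by nonnegative series. So inequalities between nonnegative series can be multiplied and exponentiated.
\item For series in a single variable, $\preceq$ compares the partial sums of the coefficients.
\end{itemize}

Fix a feasible plan of mass $M$, a real $c\in(0,1]$ and an integer $r\ge1$. Let
\[
G_t=U^r\exp\Big(c\sum_ay_a(t)s_a\Big).
\]
In period $t$, let $f_{ab}$ be the probability that the plan proposes a trip from $a$ to $b$. Put
\[
f_a=\sum_bf_{ab},\qquad\Delta_a=\sum_bf_{ab}(s_b-s_a),\qquad\Delta=\sum_a\Delta_a .
\]
Then $\sum_af_a\le1$, $f_a\le y_a(t)$, and $G_{t+1}=G_te^{c\Delta}$.

\begin{lemma}\label{lem:step}
Suppose that for every period $t$ there are series $J_1,\dots,J_n\ge0$ such that
\begin{enumerate}
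\item[(i)] $s_aJ_a\le G_t$ on the monomials of degree $m$, for every $a$;
\item[(ii)] $G_{t+1}-G_t=\sum_a\Delta_aJ_a$;
\item[(iii)] $J_a(z,\dots,z)=c\,G_t(z,\dots,z)$ for every $a$.
\end{enumerate}
Then an online algorithm with $m$ units earns exactly $c\,\gamma(m,rn,cM)$ times the value of the plan.
\end{lemma}
\begin{proof}
Here let $Z_k=[z^k]G_t(z,\dots,z)=[z^k]e^{cMz}(1-z)^{-rn}$. We maintain that the placement before period $t$ is $x$ with probability $[s^x]G_t/Z_m$, for all $x$ with sum $m$. We draw the initial placement from this law.

In state $x$, accept a proposed trip from $a$ with probability $[s^x](s_aJ_a)/[s^x]G_t$. This lies in $[0,1]$ by (i), and it vanishes if $x_a=0$. The proposal is independent of the state. So the generating function of the state changes by the degree-$m$ part of $\sum_{a,b}f_{ab}(s_b-s_a)J_a/Z_m$, and (ii) preserves the invariant. By (iii), each proposed trip is accepted with probability $[z^{m-1}]J_a(z,\dots,z)/Z_m=cZ_{m-1}/Z_m$.
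\end{proof}

\begin{lemma}\label{lem:ln2}
The hypotheses of Lemma~\ref{lem:step} hold with $r=1$ and $c=\ln2$. If $m=1$, they also hold with $r=c=1$.
\end{lemma}
\begin{proof}
Let $J_a=G_t\int_0^ce^{u\Delta}\dd u$. Conditions (ii) and (iii) are clear, because $\Delta(z,\dots,z)=0$. For $0\le u\le c$,
\[
G_te^{u\Delta}=U\exp\Big(\sum_v(cy_v(t)-uf_v)s_v\Big)\exp\Big(u\sum_{v,b}f_{vb}s_b\Big).
\]
This series is nonnegative. Using $s_b\preceq1$ and $s_a\preceq1$, we get $s_aG_te^{u\Delta}\le e^uG_t$. Thus $s_aJ_a\le(e^c-1)G_t$, which gives (i) for $c=\ln2$. For $c=1$, the degree-one part of $s_aJ_a$ is $s_a$, and that of $G_t$ is $\sum_v(1+y_v(t))s_v$. This gives (i) for $m=1$.
\end{proof}

\subsection{Ordering the Moves Within a Period}

The next lemma avoids the constant loss of $\ln2$. It uses three geometric reserves per station. If two of them together hold $j-1$ particles, the station's moves are timed by exponential clocks of rate $j$.

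\begin{lemma}\label{lem:order}
If $\sum_af_a\le1/4$ in every period, then the hypotheses of Lemma~\ref{lem:step} hold with $r=3$ and $c=1$.
\end{lemma}
\begin{proof}
For $\theta\in[0,1]$ let $E_a(\theta)=\exp(f_as_a+\theta\Delta_a)$. The exponent equals $(1-\theta)f_as_a+\theta\sum_bf_{ab}s_b$, so
\begin{equation}\label{eq:E}
0\le E_a(\theta)\preceq\exp\big((1-\theta)f_as_a+\theta f_a\big)\preceq e^{f_a}.
\end{equation}
For $u\ge0$ put $\theta_j=1-e^{-ju}$, and define
\[
K_a(u)=\sum_{j\ge1}j\,s_a^{j-1}E_a(\theta_j),\qquad L_a(u)=\sum_{j\ge1}j^2e^{-ju}s_a^{j-1}E_a(\theta_j).
\]
Each coefficient involves only finitely many $j$. We have
\[
K_a'(u)=\Delta_aL_a(u),\qquad K_a(0)=\frac{e^{f_as_a}}{(1-s_a)^2},\qquad K_a(\infty)=K_a(0)e^{\Delta_a}.
\]
Let $B=\exp(\sum_a(y_a(t)-f_a)s_a)$, which is nonnegative by feasibility. Then $G_t=UB\prod_aK_a(0)$ and $G_{t+1}=UB\prod_aK_a(\infty)$. Set
\[
J_a=UB\int_0^\infty L_a(u)\prod_{v\ne a}K_v(u)\dd u\;\ge\;0 .
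\]
Condition (ii) follows from the product rule. At $s=(z,\dots,z)$ every $K_v(u)$ equals $K_v(0)$, and $\int_0^\infty L_a(u)\dd u=K_a(0)$. This gives (iii). For (i) it suffices to prove
\begin{equation}\label{eq:goal}
s_a\int_0^\infty L_a(u)\prod_{v\ne a}K_v(u)\dd u\preceq\prod_vK_v(0).
\end{equation}

For $X\ge1$, the coefficients of $K_v(0)$ of degree less than $X$ sum to $e^{f_v}\sigma_v(X)$, where
\begin{equation}\label{eq:sigma}
\sigma_v(X)=\sum_{j=1}^Xj\,\PP\big(\Poi(f_v)\le X-j\big)\ge\frac{X(X+1)}2-Xf_v\ge\frac{X^2}2 .
\end{equation}
Here we used $\sum_{i\ge0}\PP(\Poi(f)>i)=f$.

\emph{The other stations.} By the first upper bound in \eqref{eq:E}, $K_v(u)$ is $\preceq$ a series in $s_v$ alone whose corresponding partial sum is
\[
e^{f_v}\sum_{j=1}^Xj\,\PP\big(\Poi((1-\theta_j)f_v)\le X-j\big).
\]
Since $\theta_j\le\theta_X\le Xu$, this exceeds $e^{f_v}\sigma_v(X)$ by at most
\[
e^{f_v}X\sum_{i\ge0}\Big(\PP\big(\Poi((1-\theta_X)f_v)\le i\big)-\PP\big(\Poi(f_v)\le i\big)\Big)=e^{f_v}X\theta_Xf_v\le e^{f_v}X^2f_vu.
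\]
By \eqref{eq:sigma} we get $K_v(u)\preceq(1+2f_vu)K_v(0)$. Therefore
\begin{equation}\label{eq:others}
\prod_{v\ne a}K_v(u)\preceq e^{\kappa u}\prod_{v\ne a}K_v(0),\qquad\text{where }\kappa=2\sum_{v\ne a}f_v\le\tfrac12-2f_a .
\end{equation}

\emph{The origin.} By the last bound in \eqref{eq:E},
\[
s_a\int_0^\infty e^{\kappa u}L_a(u)\dd u\preceq e^{f_a}\sum_{j\ge1}\frac{j^2}{j-\kappa}\,s_a^j .
\]
Now $j^2/(j-\kappa)=j+\kappa j/(j-\kappa)\le j+2\kappa\le j+1-f_a$. So the coefficients on the right of degree less than $X$ sum to at most
\[
e^{f_a}\Big(\frac{X(X-1)}2+X(1-f_a)\Big)=e^{f_a}\Big(\frac{X(X+1)}2-Xf_a\Big)\le e^{f_a}\sigma_a(X).
\]
Thus $s_a\int_0^\infty e^{\kappa u}L_a(u)\dd u\preceq K_a(0)$. Together with \eqref{eq:others}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrete}}

Take the plan of Observation~\ref{obs:plan}. Lemmas~\ref{lem:step} and~\ref{lem:ln2} give the ratio $\ln2\cdot\gamma(m,n,m\ln2)$, which is at least $m\ln2/(n+2m)$ by Lemma~\ref{lem:gamma}. For $m=1$ they give $\gamma(1,n)=1/(n+1)$.

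For the remaining bound we may assume $m\ge25n$. Form four groups of $m'=\lfloor m/4\rfloor\ge m/5$ units, and leave any other units idle. Send each proposed trip to at most one group, choosing each with probability $m'/m\le1/4$. Each group then faces a feasible plan of mass $m'$ and value $(m'/m)\E(\OPT)$, to which Lemma~\ref{lem:order} applies. By Lemmas~\ref{lem:step} and~\ref{lem:gamma}, the total ratio is
\[
\frac{4m'}m\,\gamma(m',3n)\ge\Big(1-\frac3m\Big)\Big(1-\sqrt{\frac{15n}m}\Big)\ge1-5\sqrt{\frac nm}.
\]
We run whichever algorithm has the larger guarantee. \qed

\section{Generalizations}\label{sec:ext}

\subsection{More Than One Good}

Suppose that a trader has $m$ shelves, deals in $k$ goods, and may stock her shelves for free at the start, as may the prophet. Each period offers a menu of single-unit purchases, sales and swaps. The payments within a period may be correlated and may include any transaction costs. This is the discrete model with $n=k+1$.

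\begin{corollary}
For independent periods in any fixed order, the optimal ratio is $\Theta(m/k)$ if $m\le k$, and $1-\Theta(\sqrt{k/m})$ if $m>k$. With one shelf a ratio of $1/(k+2)$ is achievable.
\end{corollary}

The guarantees come from Theorem~\ref{thm:discrete}. The impossibilities come from Proposition~\ref{prop:prophet}, where a swap may exchange a good for one of the same kind and a menu may include a payment that requires only an empty shelf. The last statement covers the multi-armed version of \citet{CCDHOS} in adversarial order, given initial capital.

\subsection{Posted Prices}

In the Poisson model, suppose each customer has a visible trip $(a,b,d)$ and a private value. A pricing policy quotes a price based on the past and the trip, and the customer rides if her value is at least the price. A price of $\infty$ is a refusal, and it is forced when the origin is empty.

\begin{corollary}
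For every pricing policy there is another that obtains exactly a $\gamma(m,n)$ fraction of its expected revenue, welfare and number of rides, and has the following form. It refuses service with probability $1-\alpha(x_a,y_a(t))$. Otherwise it draws a price from a distribution that depends only on $(t,a,b,d)$.
\end{corollary}
\begin{proof}
Draw the price from the law of the quote that the given policy would make to this trip at time $t$. Propose the trip if the customer's value is at least this price. By Mecke's formula, the proposed trips, with their prices and values, have the same mean measure as the rides under the given policy. With that policy's expected placement as $y(0)$, the plan is feasible and has mass $m$. Now apply Theorem~\ref{thm:poisson}. Its acceptance coin does not depend on the value, so it can be tossed before the price is quoted.
\end{proof}

\subsection{Plans of Other Masses}

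Theorem~\ref{thm:poisson} does not require $M=m$. A trader with $m$ units therefore earns a $\gamma(m,n,M)$ fraction of the profit of a prophet with $M$ units. Also, if there are no delays and the planned flow into each station always equals the flow out, we may take $y\equiv0$ and $M=0$. The algorithm then accepts every proposal it can, and $\gamma(m,n,0)=m/(m+n-1)$. This recovers the guarantee of \citet{WJ} and \citet{BFL}.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:ring}}

Arrange the stations in a ring, with indices modulo $n$. At each station $a$, offers of a single trip to $a+1$ arrive at rate $1$ and pay $1$. The delay is $d_a=0$, except that $d_n=m$.

Consider the plan that proposes everything and starts with mass $m$ at station $1$. It has $y_1(t)=(m-t)^+$ and $y_a(t)=0$ for $a\ne1$. So it is feasible, and $\LP=nT$. By Theorem~\ref{thm:poisson}, $\ALG$ earns $\gamma(m,n)nT$ with this plan. After time $m$ we have $y\equiv0$, so $\ALG$ accepts every offer whose origin has an idle unit. We show that the prophet can do little better.

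Fix a realization. Let $x$ and $x'$ be the placements of the prophet and of $\ALG$. Let $N_a(t)$ and $N'_a(t)$ count the trips from $a$ that they accept before time $t$. Let $Q$ be the number of offers up to time $m$. Since $x$ and $x'$ both sum to $m$, there are integers $c_a\in[Q,Q+m]$ with $c_a-c_{a-1}=x_a-x'_a$ for all $a$.

We claim that $N_a(t)\le N'_a(t)+c_a$ for all $a$ and $t$. Otherwise, consider the first offer that causes a violation, at station $a$ and time $t$. Then $N_a(t)=N'_a(t)+c_a$, the prophet accepts, and $\ALG$ declines. Since $c_a\ge Q$, we have $t>m$, so $\ALG$ has no idle unit at $a$. The number of idle units that the prophet has there is
\[
x_a+N_{a-1}(t-d_{a-1})-N_a(t)\le x'_a+N'_{a-1}(t-d_{a-1})-N'_a(t)=0,
\]
a contradiction.

As $\E(Q)\le nm$, we obtain $\E(\OPT)\le\gamma(m,n)nT+n(nm+m)$. Now let $T\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:prophet}}

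All delays are zero. A \emph{jackpot at $a$} is a period that, with probability $\varepsilon$, offers a trip from $a$ to $a$ paying $1/\varepsilon$. A \emph{block} of a trip consists of $m$ periods that offer it surely. In the Poisson model these become unit time intervals with rates $\varepsilon$ and $1/\varepsilon$, respectively. We let $\varepsilon\to0$.

\paragraph{The bound $m/(n+m)$.} Present jackpots at $2,\dots,n$, then a block of the trip from $1$ to $2$ paying $1$, and finally a jackpot at $1$. For an online algorithm, a jackpot is worth at most the probability that its station is occupied. Units that start away from station $1$ therefore earn at most $1$ each in expectation. A unit that starts at station $1$ either leaves in the block or stays for the last jackpot, so it also earns at most $1$. Hence $\E(\ALG)\le m$.

The prophet collects $1/\varepsilon$ if exactly one jackpot offer appears. If none appears, it collects $m$ from the block with probability $1-o(1)$. Thus $\E(\OPT)\ge n+m-o(1)$.

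\paragraph{The bound $1-c_0\sqrt{n/m}$.} For any constant $C$, the first bound settles the range $n\le m\le Cn$. So assume $m>Cn$ with $C$ large. We use $k=n-1$ copies of a standard hard instance for multi-unit prophet inequalities. All trips go to station $n$, which no trip leaves.

First, each station $a\le k$ receives a block of a trip paying $1$. Then it receives $N_a$ offers of a trip paying $2$, where the $N_a$ are independent with mean $\mu=m/(2k)$. They are Poisson in the Poisson model, and binomial with parameters $m$ and $1/(2k)$ in the discrete model. Their variance lies in $[\mu/2,\mu]$, so their largest atom is $O(1/\sqrt\mu)$. For large $C$ it follows that
\[
\delta=\min_r\E|N_a-r|=\Omega(\sqrt\mu).
\]

Suppose an online algorithm has $r_a$ units at station $a$ after the blocks. The vector $r$ is independent of the $N_a$. Since $2\min(r_a,N_a)-r_a=N_a-|N_a-r_a|$,
\[
\E(\ALG)\le m+\sum_{a\le k}\E\big(2\min(r_a,N_a)-r_a\big)\le\frac{3m}2-k\delta .
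\]

Let $S=\sum_aN_a$. The prophet can serve $\min(m,S)$ offers paying $2$ and use its other units in the blocks. Since $(S-m)^+\le(S-m/2)^2/(2m)$, we have $\E(S-m)^+\le1/4$. Hence $\E(\OPT)\ge3m/2-1/4-o(1)$. As $k\delta=\Omega(\sqrt{nm})$, the ratio is $1-\Omega(\sqrt{n/m})$. \qed

\end{document}
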